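\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Non-degenerate representations as metric structures, via support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Ben Yaacov and Goldbring that the non-degenerate $*$-representations of a Banach $*$-algebra $A$, and hence the continuous unitary representations of a locally compact group, form an elementary class in continuous logic.
  The language and the structures are theirs.
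  One axiom scheme, which prescribes the support function of each sort, yields at once that the operators are bounded, that the sorts are the intended ones, and that the representation is non-degenerate.
  No form of approximate identity is required of $A$.

  We deduce the theorem for the original axioms, and remove the assumption of compact generation from the accompanying characterisation of property (T).
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In order to axiomatise a class of Hilbert space representations in continuous logic, one cuts each representation into bounded pieces, which serve as sorts.
The axioms then have two jobs.
They must allow us to glue the sorts of an abstract model into a representation, and they must ensure that cutting this representation up again returns the very same sorts.

For a non-degenerate $*$-representation $(E,\pi)$ of a unital $C^*$-algebra, the balls of $E$ will do (see Argoty \cite{Argoty}).
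For a Banach $*$-algebra $A$ without a unit, such as $L^1(G)$ for a non-discrete locally compact group $G$, Ben Yaacov and Goldbring \cite{BG} found the right pieces, namely the sets $S_a = \overline{\pi(a) E_{\leq 1}}$ for $a \in A$.
Their main theorem asserts that the resulting structures are exactly the models of a certain theory $T^A$, provided that
\begin{gather}
  \label{eq:Hypothesis}
  a \in \overline{a A_{\leq 1}} \qquad \text{for all } a \in A.
\end{gather}
Their construction has since been used by Arulseelan \cite{Arulseelan} for actions on von Neumann algebras, but we know of no other proof of the theorem.
The theory $T^A$ has twelve axiom schemes, and the two jobs are done as follows.
\begin{itemize}
\item For the gluing, a real normed space is recovered from each sort, by the theory of convex spaces of \cite{Nakano}.
  Predicates and function symbols are extended to these spaces by a lemma on linear maps, then to their direct sum, then to a completed quotient, on which a complex structure is finally installed.
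\item For the cutting, the two inclusions between $S_a$ and $\overline{\pi(a) E_{\leq 1}}$ are obtained separately, from three schemes.
  Since one cannot quantify over $E_{\leq 1}$, sorts $S_b$ with $\|b\| \leq 1$ stand in for it, and this is what makes \eqref{eq:Hypothesis} necessary.
\end{itemize}

Our observation is that the quantifier over $E_{\leq 1}$ disappears by duality.
A closed convex set is determined by its support function, and that of $S_a$ is given by
\begin{gather*}
  \sup_{\xi \in S_a} \Re \langle \xi,u \rangle = \|\pi(a^*) u\|.
\end{gather*}
This identity mentions neither the unit ball nor an approximate identity, and can be taken as an axiom.
It does the second job by itself, and bounds the operators as well.
As for the first job, the inner product is a positive semi-definite kernel on the bare union of the sorts, so it gives the complex Hilbert space in one step.
Convex spaces, the extension lemma and the hypothesis \eqref{eq:Hypothesis} all drop out of the argument.

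Both tools are classical.
The Hilbert space of a kernel goes back to Moore and Kolmogorov (see Aronszajn \cite{Aronszajn}), and the same passage to a completed quotient is one of the steps in \cite{BG}.
Support functions go back to Minkowski (see H\"ormander \cite{Hormander} for infinite dimension), and reading the range of an operator $T$ from the semi-norm $\|T^* u\|$ is familiar from Douglas \cite{Douglas}.
What is new here is only their use in the axiomatisation.

The theorem is proved, for every Banach $*$-algebra, in Section~\ref{sec:Support}.
In Section~\ref{sec:Original} we check that under \eqref{eq:Hypothesis} our axioms are equivalent to $T^A$, so the statement of \cite{BG} is recovered to the letter.
Section~\ref{sec:Groups} records the standard passage to groups.
Lastly, Section~\ref{sec:PropertyT} proves the other theorem of \cite{BG}, on property (T), for arbitrary locally compact groups.

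\section{Support functions and non-degenerate $*$-representations}
\label{sec:Support}

We use continuous logic as in \cite{BBHU}; in particular, every sort of a structure is a complete metric space.
Hilbert spaces are complex, inner products are linear on the left, and $E_{\leq 1}$ is the closed unit ball of $E$.
We fix a complex Banach $*$-algebra $A$, with $\|a^*\| = \|a\|$, which need not have a unit.
A \emph{$*$-representation} of $A$ is a linear, multiplicative map $\pi\colon A \rightarrow B(E)$ such that $\pi(a^*) = \pi(a)^*$.
It is \emph{non-degenerate} if the vectors $\pi(a)\xi$ span a dense subspace of $E$.

\begin{fct}
  \label{fct:Contractive}
  Every $*$-representation of $A$ satisfies $\|\pi(a)\| \leq \|a\|$.
\end{fct}
\begin{proof}
  See Dixmier \cite[1.3.7]{Dixmier}.
\end{proof}

The \emph{support function} of a non-empty bounded set $C \subseteq E$ is $h_C(u) = \sup_{\xi \in C} \Re \langle \xi,u \rangle$.

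\begin{lem}
  \label{lem:Support}
  Let $T \in B(E)$, let $C \subseteq E$ be non-empty, bounded, closed and convex, and let $D \subseteq E$ be dense.
  Then $C = \overline{T E_{\leq 1}}$ if and only if $h_C(u) = \|T^* u\|$ for all $u \in D$.
\end{lem}
\begin{proof}
  The support function of $\overline{T E_{\leq 1}}$ is $\sup_{\|\zeta\| \leq 1} \Re \langle \zeta,T^* u \rangle = \|T^* u\|$.
  Support functions of bounded sets are Lipschitz, so they are determined by their values on $D$.
  By Hahn--Banach separation, two closed convex sets with the same support function are equal.
\end{proof}

The next definition is that of \cite{BG}.
We have only renamed the function symbols, to keep them apart from formal linear combinations.

\begin{dfn}
  \label{dfn:Structure}
  For a non-degenerate $*$-representation $(E,\pi)$ of $A$, the structure $M(E,\pi)$ consists of the following, for all $a,b \in A$.
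  \begin{itemize}
  \item A sort $S_a = \overline{\pi(a) E_{\leq 1}}$, with the distance induced from $E$.
  \item On $S_a$, the constant $0_a = 0$ and the functions $N\xi = -\xi$, $J\xi = i\xi$ and $m(\xi,\zeta) = (\xi+\zeta)/2$.
  \item On $S_a \times S_b$, the predicate $[\xi,\zeta] = \Re \langle \xi,\zeta \rangle$.
  \item The function $\pi_a\colon S_b \rightarrow S_{ab}$ obtained by restricting $\pi(a)$.
  \end{itemize}
\end{dfn}

By Fact~\ref{fct:Contractive}, the bounds and Lipschitz constants of these symbols can be chosen to depend only on $A$.
The resulting language is denoted $\cL^A$.

Below, $\xi,\zeta,\eta$ are variables of arbitrary sorts, and $u,v$ are \emph{formal} finite linear combinations $\sum \lambda_j \xi_j$, with $\lambda_j \in \bC$.
We put
\begin{gather}
  \label{eq:Kernel}
  \langle \xi,\zeta \rangle = [\xi,\zeta] + i [\xi,J\zeta],
\end{gather}
extend $\langle \cdot,\cdot \rangle$ sesquilinearly and $\pi_a$ linearly to formal combinations, and let $\|u\| = |\langle u,u \rangle|^{1/2}$.
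For fixed coefficients, $\|u\|$ and the real and imaginary parts of $\langle u,v \rangle$ are quantifier-free formulas.
We write $u \equiv v$ to say that $\langle u,\eta \rangle = \langle v,\eta \rangle$ for all $\eta$ in all sorts.

Let $\Sigma^A$ consist of the following conditions, for all choices of sorts, of scalars and of $a,b \in A$, the free variables being quantified universally.
\begin{align*}
  \tag{Gram} \label{ax:Gram} & \langle u,u \rangle \ \text{is real and non-negative},
  \\
  \tag{Dist} \label{ax:Dist} & d(\xi,\zeta) = \|\xi - \zeta\|, \qquad \|\xi\| \leq \|a\| \qquad (\xi,\zeta \in S_a),
  \\
  \tag{Lin} \label{ax:Lin} & 0_a \equiv 0, \qquad N\xi \equiv -\xi, \qquad J\xi \equiv i\xi, \qquad m(\xi,\zeta) \equiv (\xi+\zeta)/2,
  \\
  \tag{Rep} \label{ax:Rep} & \langle \pi_a \xi,\zeta \rangle = \langle \xi,\pi_{a^*} \zeta \rangle, \quad \pi_{\lambda a + b} \xi \equiv \lambda \pi_a \xi + \pi_b \xi, \quad \pi_{ab} \xi \equiv \pi_a \pi_b \xi,
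  \\
  \tag{Supp} \label{ax:Supp} & \sup_{\xi \in S_a} \Re \langle \xi,u \rangle = \|\pi_{a^*} u\|.
\end{align*}
The first four schemes are universal, and the last is $\forall\exists$.

In $M(E,\pi)$, formula \eqref{eq:Kernel} gives the inner product of $E$, so $M(E,\pi) \models \Sigma^A$ by Fact~\ref{fct:Contractive} and Lemma~\ref{lem:Support}.
Conversely, let $M \models \Sigma^A$.
\begin{enumerate}
\item \label{step:Space}
  Let $V$ be the complex vector space whose basis is the disjoint union of the sorts of $M$.
  By \eqref{ax:Gram}, the form $\langle \cdot,\cdot \rangle$ on $V$ is positive semi-definite, hence Hermitian, and by Cauchy--Schwarz $u \equiv v$ means that $\|u-v\| = 0$.
  Thus $D = V/{\equiv}$ is an inner product space; let $F$ be its completion.
  By \eqref{ax:Dist}, we may identify $S_a$ isometrically with a subset of the ball of radius $\|a\|$ in $F$, which is closed because $S_a$ is complete.
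  By \eqref{ax:Lin} and \eqref{eq:Kernel}, the symbols $0_a$, $N$, $J$, $m$ and $[\cdot,\cdot]$ have their intended meaning in $F$.
  Being closed and stable under midpoints, $S_a$ is convex.
\item \label{step:Operators}
  The first identity of \eqref{ax:Rep} gives $\langle \pi_a u,v \rangle = \langle u,\pi_{a^*} v \rangle$ on $V$.
  Therefore $\pi_a$ respects $\equiv$, and induces a linear map $\sigma(a)\colon D \rightarrow D$ with $\langle \sigma(a) u,v \rangle = \langle u,\sigma(a^*) v \rangle$.
  By the other two identities, $\sigma$ is linear and multiplicative.
\item \label{step:Sorts}
  For $u \in D$, axiom \eqref{ax:Supp} gives
  \begin{gather*}
    \|\sigma(a^*) u\| = h_{S_a}(u) \leq \|a\| \|u\|.
  \end{gather*}
  By the inequality, $\sigma$ extends to a $*$-representation on $F$.
  By the equality and Lemma~\ref{lem:Support}, $S_a = \overline{\sigma(a) F_{\leq 1}}$.
  These sets span $D$, so $\sigma$ is non-degenerate, and $M \cong M(F,\sigma)$.
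\end{enumerate}

It remains to see that $M(E,\pi)$ determines $(E,\pi)$.
An embedding $M(E,\pi) \rightarrow M(E',\pi')$ preserves the inner products \eqref{eq:Kernel}, and the sorts span a dense subspace of $E$.
It therefore extends uniquely to a linear isometry $E \rightarrow E'$, which intertwines $\pi$ and $\pi'$ and is surjective if the embedding is.
In the other direction, an intertwining linear isometry restricts to an embedding.
This completes the proof of our main result.

\begin{thm}
  \label{thm:Main}
  Let $A$ be any Banach $*$-algebra.
  Up to isomorphism, the models of $\Sigma^A$ are exactly the structures $M(E,\pi)$, where $(E,\pi)$ is a non-degenerate $*$-representation of $A$.

  Moreover, $(E,\pi) \mapsto M(E,\pi)$ is an equivalence from the category of non-degenerate $*$-representations, with intertwining linear isometries, to the category of models of $\Sigma^A$, with embeddings.
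  In this sense the non-degenerate $*$-representations of $A$ form an elementary class.
\end{thm}

\section{The original axioms}
\label{sec:Original}

This section is needed only in order to identify our class with the models of the particular theory $T^A$ of \cite[Section~1]{BG}.
In our notation, that theory says the following, where the norm of a sum $\sum \xi_j$ stands for $\bigl( \sum_{j,k} [\xi_j,\xi_k] \bigr)^{1/2}$ and differences are formed using $N$.
\begin{itemize}
\item (Conv), (Norm): each $(S_a,0_a,N,m)$ is a symmetric closed convex subset of a real Banach space, and $[\xi,\xi] = d(\xi,0_a)^2 \leq \|a\|^2$ on it.
\item (Sym), (Lin1), (Lin2), (Pos): the predicate $[\cdot,\cdot]$ is symmetric, each $[\xi,\cdot]$ preserves zero and midpoints, and $\sum_{j,k} [\xi_j,\xi_k] \geq 0$.
\item (Complex): $J$ preserves all other symbols, and $J^2 = N$.
\item (Pi1), (Pi2): $\|\sum \pi_a \xi_j\| \leq \|a\| \|\sum \xi_j\|$, and $a \mapsto \pi_a$ is a $*$-morphism.
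  The identities for the latter are not listed in \cite{BG}; they say that $[\pi_a \xi,\zeta]$ is $\bR$-linear in $a$ and equals $[\xi,\pi_{a^*} \zeta]$, that $[\pi_{ia} \xi,\zeta] = [J \pi_a \xi,\zeta]$, and that $\pi_{ab} = \pi_a \pi_b$.
\item (BallImg): the distance from $\sum \pi_a \xi_j$ to $S_a$ is at most $\|a\| \, \bigl| \|\sum \xi_j\| - 1 \bigr|$.
\item (DenseImg), (HausDist): $\pi_a S_b$ is dense in $S_{ab}$, and the distance from any point of $S_a$ to $S_b$ is at most $\|a-b\|$.
\end{itemize}

Hypothesis \eqref{eq:Hypothesis} holds if $A$ has a right approximate identity of norm one, and therefore also, by taking adjoints, if it has a left one.
The last three schemes play the same roles below as they do in \cite{BG}, in dual form.

\begin{cor}[Ben Yaacov and Goldbring]
  \label{cor:Original}
  If $A$ satisfies \eqref{eq:Hypothesis}, then $T^A$ is equivalent to $\Sigma^A$.
  Consequently, Theorem~\ref{thm:Main} holds for $T^A$ as well.
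\end{cor}
\begin{proof}
  Each $M(E,\pi)$ satisfies $T^A$: for (BallImg), compare $\pi(a) u$ with $\pi(a) u/\|u\|$ when $u = \sum \xi_j \neq 0$, and the rest is immediate from Fact~\ref{fct:Contractive}.

  Conversely, let $M \models T^A$.
  From $m(\xi,N\xi) = 0_a$ we get $[N\xi,\eta] = -[\xi,\eta]$, and then $[J\xi,\eta] = [J^2 \xi,J\eta] = -[\xi,J\eta]$.
  Substituting in \eqref{eq:Kernel}, we see that $\langle \cdot,\cdot \rangle$ is Hermitian and that \eqref{ax:Lin} and \eqref{ax:Rep} hold.
  So does \eqref{ax:Dist}, because $d(\xi,\zeta) = 2 d\bigl( m(\xi,N\zeta), 0_a \bigr)$.
  By \eqref{ax:Lin}, a combination with Gaussian integer coefficients is $\equiv$-equivalent to a plain sum, so it satisfies \eqref{ax:Gram} by (Pos).
  Arbitrary coefficients follow by scaling and continuity.

  Steps \eqref{step:Space} and \eqref{step:Operators} of Section~\ref{sec:Support} now apply, and we have to show that $h_{S_a}(u) = \|\sigma(a^*) u\|$ for $u \in D$.
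  The sorts are convex and stable under multiplication by $i$, so every $v \in D$ is a plain sum of their elements.
  If $\|v\| = 1$, then $\sigma(a) v \in S_a$ by (BallImg), whence $h_{S_a}(u) \geq \Re \langle v,\sigma(a^*) u \rangle$.
  Since also $0 \in S_a$, this gives $h_{S_a}(u) \geq \|\sigma(a^*) u\|$.
  On the other hand, for $\|b\| \leq 1$, (HausDist) and (DenseImg) give
  \begin{gather*}
    h_{S_a}(u) - \|a - ab\| \|u\|
    \leq h_{S_{ab}}(u)
    = h_{S_b}\bigl( \sigma(a^*) u \bigr)
    \leq \|\sigma(a^*) u\|,
  \end{gather*}
  and $\|a-ab\|$ can be made arbitrarily small by \eqref{eq:Hypothesis}.
\end{proof}

Unlike $\Sigma^A$, the theory $T^A$ does require some hypothesis on $A$.
Let $A = \bC$, with its usual norm and involution but with the zero product.
Then $\pi(a)^* \pi(a) = 0$ in every $*$-representation, so the only non-degenerate one is $E = 0$.
Yet the discs $S_a = \{ z \in \bC : |z| \leq |a| \}$, with all $\pi_a = 0$, form a model of $T^A$.

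\section{Representations of locally compact groups}
\label{sec:Groups}

Let $G$ be a locally compact group, with a left Haar measure, and let $L^1(G)$ be its convolution Banach $*$-algebra.
For $g \in G$ and $\varphi \in L^1(G)$, put $(g\varphi)(h) = \varphi(g^{-1} h)$.
A \emph{representation} of $G$ will mean a strongly continuous unitary one, and we write $g\xi$ for $\pi(g)\xi$.

\begin{fct}
  \label{fct:Group}
  The algebra $L^1(G)$ has an approximate identity of norm one, and $g \mapsto g\varphi$ is norm-continuous for each $\varphi \in L^1(G)$.
  The formula $\pi(\varphi) = \int \varphi(g) \pi(g) \, dg$ defines a bijection between the representations of $G$ on $E$ and the non-degenerate $*$-representations of $L^1(G)$ on $E$, under which $\pi(g) \pi(\varphi) = \pi(g\varphi)$.
\end{fct}
\begin{proof}
  See Folland \cite[Section~2.5, Theorems~3.9 and~3.11]{Folland}.
\end{proof}

Combining this with Theorem~\ref{thm:Main} and Corollary~\ref{cor:Original}, we obtain, as in \cite{BG}:

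\begin{cor}
  \label{cor:Group}
  The representations of $G$, presented as the structures $M(E,\pi)$, form an elementary class.
  It is axiomatised by $\Sigma^{L^1(G)}$, and also by $T^{L^1(G)}$.
\end{cor}

\section{Property (T)}
\label{sec:PropertyT}

The group $G$ has \emph{property (T)} if there are a non-empty compact $Q \subseteq G$ and $0 < \varepsilon \leq 1$ such that, in every representation without non-zero invariant vectors,
\begin{gather}
  \label{eq:Kazhdan}
  \sup_{g \in Q} \|g\xi - \xi\| \geq \varepsilon \|\xi\| \qquad \text{for all } \xi.
\end{gather}
Let $E^G$ be the space of invariant vectors of a representation $E$, and let $\Fix_\varphi = S_\varphi \cap E^G$.
We call $\Fix_\varphi$ \emph{definable} if the function $d(\xi,\Fix_\varphi)$ on $S_\varphi$ is a limit of formulas, uniformly in $\xi$ and in the representation.
The orthogonal projection $P$ onto $E^G$ commutes with $\pi(\varphi)$, so it maps $S_\varphi$ into itself.
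Therefore
\begin{gather}
  \label{eq:DistanceFix}
  d(\xi,\Fix_\varphi) = \|\xi - P\xi\| \qquad \text{for } \xi \in S_\varphi.
\end{gather}

The following is proved in \cite[Section~4]{BG} for compactly generated groups, and its analogue for countable discrete groups is due to Goldbring \cite{Goldbring}.
Smoothing by a probability density is borrowed from \cite{BG}.
Approximating $P$ by powers of an averaging operator is a known way to construct the Kazhdan projection (see Dru\c{t}u and Nowak \cite{DrutuNowak}).

\begin{thm}
  \label{thm:PropertyT}
  A locally compact group $G$ has property (T) if and only if $\Fix_\varphi$ is definable for every $\varphi \in L^1(G)$.
\end{thm}
\begin{proof}
  Fix $\theta \in L^1(G)$ with $\theta \geq 0$ and $\int \theta = 1$.

  Assume that $(Q,\varepsilon)$ witnesses property (T).
  The set $Q\theta \subseteq L^1(G)$ is compact, so it has a finite $(\varepsilon/4)$-net $g_1 \theta,\ldots,g_n \theta$.
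  Put
  \begin{gather*}
    \psi = \frac{1}{n} \sum_{k=1}^n \frac{\theta + g_k \theta}{2},
    \qquad
    c = 1 - \frac{\varepsilon^2}{128 n}.
  \end{gather*}
  In any representation, let $\eta \perp E^G$ be a unit vector and let $\xi = \pi(\theta) \eta$.
  Then $\|\xi\| \leq 1$, and $\pi(\psi) \eta$ is the mean of the vectors $(\xi + g_k \xi)/2$.
  If $\|\xi\| \leq 1/2$, then $\|\pi(\psi) \eta\| \leq 1/2 \leq c$.
  Otherwise, \eqref{eq:Kazhdan} applied in $(E^G)^\perp$ yields $k$ with $\|g_k \xi - \xi\| \geq \varepsilon/4$.
  By the parallelogram law, $\|(\xi + g_k \xi)/2\| \leq 1 - \varepsilon^2/128$, and again $\|\pi(\psi) \eta\| \leq c$.
  Since $\pi(\psi)$ is the identity on $E^G$ and preserves $(E^G)^\perp$, the convolution powers of $\psi$ satisfy $\|\pi(\psi^r) - P\| \leq c^r$.
  By \eqref{eq:DistanceFix}, the formulas $\|\xi - \pi_{\psi^r} \xi\|$ converge uniformly to $d(\xi,\Fix_\varphi)$ on each $S_\varphi$.

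  Assume now that property (T) fails.
  For each pair $j = (Q,\varepsilon)$, choose a representation $(E_j,\pi_j)$ with $E_j^G = 0$ and a unit vector $\eta_j$ violating \eqref{eq:Kazhdan}.
  The pairs are directed by increasing $Q$ and decreasing $\varepsilon$; let $\cU$ be an ultrafilter containing all tails.
  For every $\psi \in L^1(G)$,
  \begin{gather*}
    \Bigl\| \pi_j(\psi) \eta_j - \Bigl( \int \psi \Bigr) \eta_j \Bigr\|
    \leq \varepsilon \|\psi\|_1 + 2 \int_{G \setminus Q} |\psi|
    \longrightarrow 0
    \qquad \text{along } \cU.
  \end{gather*}
  In particular, $\xi_j = \pi_j(\theta) \eta_j \in S_\theta$ satisfies $\|\xi_j - \eta_j\| \rightarrow 0$.
  By Corollary~\ref{cor:Group}, the ultraproduct of the structures $M(E_j,\pi_j)$ is of the form $M(E,\pi)$, and there $\xi = (\xi_j)_\cU$ satisfies $\pi(\psi) \xi = (\int \psi) \xi$ for all $\psi$.
  Hence $g\xi = g \pi(\theta) \xi = \pi(g\theta) \xi = \xi$ for all $g \in G$, that is, $d(\xi,\Fix_\theta) = 0$.
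  However, $d(\xi_j,\Fix_\theta) = \|\xi_j\| \rightarrow 1$.
  By \L o\'s's Theorem, $\Fix_\theta$ is not definable.
\end{proof}

\end{document}
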